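\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,esint}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}

\title[The quasi-linear Brezis-Nirenberg problem by duality]{The low-dimensional quasi-linear Brezis-Nirenberg problem by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angeloni and Esposito \cite{AE} relating minimizers for the quasi-linear Brezis-Nirenberg problem to the sign of the regular part of the Green function. Picone's identity and a duality inequality replace pointwise blow-up estimates and Pohozaev identities. No regularity of the domain is needed.
\end{abstract}

\maketitle

\section{Introduction}
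Let $1<p<N$ and $p^*=\frac{Np}{N-p}$. On a bounded domain $\Omega\subset\R^N$, the quasi-linear Brezis-Nirenberg problem asks for a positive function $u\in W^{1,p}_0(\Omega)$ with
$$-\Delta_p u=\lambda u^{p-1}+u^{p^*-1}\quad\text{in }\Omega .$$
We take $0\le\lambda<\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta_p$. A solution exists whenever the infimum
$$S_\lambda=\inf_{u\in W_0^{1,p}(\Omega)\setminus\{0\}}Q_\lambda(u),\qquad Q_\lambda(u)=\frac{\|\nabla u\|_p^p-\lambda\|u\|_p^p}{\|u\|_{p^*}^p},$$
is attained. The number $S_0$ is the sharp Sobolev constant of $\R^N$, and $0<S_\lambda\le S_0$. For $N\ge p^2$ minimizers exist for every $\lambda\in(0,\lambda_1)$, by the work of Brezis and Nirenberg \cite{BN} for $p=2$ and of Guedda and V\'eron \cite{GV} in general.

\medskip\noindent In lower dimensions existence is governed by the threshold
$$\lambda_*=\inf\{\lambda\in(0,\lambda_1)\colon S_\lambda<S_0\}.$$
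Testing with a first eigenfunction gives $\lambda_*<\lambda_1$. Since $Q_\lambda(u)$ is continuous and decreasing in $\lambda$, we have $S_\lambda=S_0$ exactly when $\lambda\le\lambda_*$. For $p=2$ and $N=3$, Druet \cite{Dru} proved that
\begin{equation}\label{NA}
S_{\lambda_*}\text{ is not attained}
\end{equation}
and described $\lambda_*$ through the Green function, as conjectured by Brezis; see \cite{Esp} for another proof. To state the quasi-linear result, let $\omega_N$ be the volume of the unit ball and let
$$\Gamma_y(x)=C_0|x-y|^{-\gamma},\qquad \gamma=\frac{N-p}{p-1},\quad C_0=\gamma^{-1}(N\omega_N)^{-\frac1{p-1}},$$
so that $-\Delta_p\Gamma_y=\delta_y$ in $\R^N$. For $y\in\Omega$ denote by $G_\lambda(\cdot,y)$ the Green function, which solves
\begin{equation}\label{Green}
-\Delta_pG-\lambda G^{p-1}=\delta_y\ \text{ in }\Omega,\qquad G=0\ \text{ on }\partial\Omega
\end{equation}
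in the sense recalled in Section 2, and by $H_\lambda(\cdot,y)=G_\lambda(\cdot,y)-\Gamma_y$ its regular part. Our aim is a new proof of the following theorem of Angeloni and Esposito.

\begin{theorem}[\cite{AE}]\label{main}
Assume $2\le p<N<2p$. For $0<\lambda<\lambda_1$ consider the statements
\begin{itemize}
\item[(i)] $H_\lambda(y,y)>0$ for some $y\in\Omega$;
\item[(ii)] $S_\lambda<S_0$;
\item[(iii)] $S_\lambda$ is attained.
\end{itemize}
Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii), and $\lambda_*>0$. If \eqref{NA} holds, then also (iii) $\Rightarrow$ (i).
\end{theorem}

The proof in \cite{AE} expands the energy of projected bubbles to obtain (i) $\Rightarrow$ (ii). For (iii) $\Rightarrow$ (i) it uses the classification of entire solutions and a Liouville theorem in half-spaces, establishes sharp pointwise bounds for blowing-up minimizers, and then applies Pohozaev identities to exclude boundary concentration and to locate the concentration point. That analysis also yields information beyond Theorem \ref{main}, which we do not pursue. None of these steps is needed here.

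\medskip\noindent We first show that (i) is equivalent to the failure of a weighted Poincar\'e inequality, which involves $\Gamma_y$ but not the Green function. A function violating this inequality, multiplied by a bubble, gives (ii) with no asymptotic expansion. For the converse we compare an almost minimizer $u$ with the solution of $-\Delta_pw=S_0u^{p^*-1}$ in the whole of $\R^N$. By duality, the Sobolev deficit of $u$ bounds a weighted energy of $u/w$. When $u$ concentrates, a multiple of $w$ tends to a fundamental solution, and the limit of $u/w$ violates the Poincar\'e inequality. The pole is allowed to lie anywhere in $\R^N$, so boundary concentration is not a separate case.

\medskip\noindent Several ingredients have earlier sources. The test functions are those of \cite{BN}, where the Poincar\'e inequality appears for the three-dimensional ball as $\int_0^1|\eta'|^2\ge\lambda\int_0^1\eta^2$, $\eta(1)=0$. We use Picone's identity \cite{AH} in the form given by Pinchover, Tertikas and Tintarev \cite{PTT}. The duality step is a version for general $p$ of the completion of the square of Dolbeault and Jankowiak \cite{DJ}. For $p=2$, concentration points in arbitrary domains were located by variational methods in \cite{FGM}. The inequality $\lambda_*>0$, which we prove directly, is also a consequence of the remainder estimates in \cite{EPT}.

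\medskip\noindent Section 2 lists the results we quote and contains two compactness statements, the first of which gives (ii) $\Rightarrow$ (iii). Section 3 treats the Poincar\'e inequality and (i) $\Rightarrow$ (ii). The rest of Theorem \ref{main} is proved in Section 4.

\section{Some preliminary tools}
From now on $2\le p<N<2p$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero, integrals with no domain are over $\R^N$, and $B$ is a fixed open ball containing $\overline\Omega$. We write $T_tv=\min\{v,t\}$ and $A(\xi)=|\xi|^{p-2}\xi$. Set
$$\beta=\gamma p+p-2=N+\gamma-2,\qquad q=\frac N\gamma=p^*-1-\frac p{N-p},\qquad \bar q=\frac{pq}{q+1}=\frac{N(p-1)}{N-1}.$$
Since $\gamma<\frac p{p-1}\le2$, we have
\begin{equation}\label{exp}
\gamma p\le\beta<N,\qquad p<q<p^*-1 .
\end{equation}

\medskip\noindent Besides textbook facts, we use the following four results. The first is what gives a meaning to (i).
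\begin{itemize}
\item[(a)] \emph{The Green function} \cite[Theorems 1.2 and 2.1]{AE1}. Problem \eqref{Green} has a unique nonnegative solution $G=G_\lambda(\cdot,y)$ with $\nabla(G-\Gamma_y)\in L^{\bar q}(\Omega)$. It is positive and continuous in $\Omega\setminus\{y\}$, and $G-\Gamma_y$ is bounded in $\Omega$ and continuous at $y$. It is constructed as a limit of $W^{1,p}_0$-solutions with data bounded in $L^1$, so $T_sG\in W^{1,p}_0(\Omega)$ for all $s>0$. By density, the equation gives
\begin{equation}\label{weakG}
\int_\Omega A(\nabla G)\cdot\nabla\varphi=\lambda\int_\Omega G^{p-1}\varphi+\varphi(y)
\end{equation}
for every $\varphi\in W^{1,p}_0(\Omega)$ which is constant near $y$.
\item[(b)] \emph{Sobolev extremals} \cite{Aub,Tal}. Equality in $S_0\|U\|_{p^*}^p\le\|\nabla U\|_p^p$, $U\in\mathcal D^{1,p}(\R^N)$, holds for $U_\epsilon=C_0(\epsilon+|x-y|^{\frac p{p-1}})^{-\frac{N-p}p}$, $\epsilon>0$. Hence $-\Delta_pU_\epsilon=S_0\|U_\epsilon\|_{p^*}^{p-p^*}U_\epsilon^{p^*-1}$.
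\item[(c)] \emph{Concentration-compactness} \cite[Lemma I.1]{Lio}. If $u_n\rightharpoonup u$ in $W^{1,p}_0(\Omega)$, then along a subsequence, as measures on $\overline\Omega$,
$$|u_n|^{p^*}\rightharpoonup|u|^{p^*}+\sum_{j\ge1}\nu_j\delta_{x_j},\qquad |\nabla u_n|^p\rightharpoonup\mu\ge|\nabla u|^p+S_0\sum_{j\ge1}\nu_j^{p/p^*}\delta_{x_j}$$
for some distinct points $x_j\in\overline\Omega$ and numbers $\nu_j\ge0$.
\item[(d)] \emph{The weak Harnack inequality} (\cite{Tru}, \cite[Chapter 3]{HKM}). If $0\le w\in W^{1,p}_{\rm loc}(\R^N)$ and $-\Delta_pw\ge0$, then $\|w\|_{L^s(B)}\le C\operatorname{ess\,inf}_Bw$ for $0<s<q$, with $C$ independent of $w$. We use it with $s=p$.
\end{itemize}

\medskip\noindent Most of our computations involve the Taylor remainder
$$R(a,b)=|a+b|^p-|a|^p-pA(a)\cdot b,\qquad a,b\in\R^N .$$
As $p\ge2$, Taylor's formula gives (see also \cite{PTT})
\begin{equation}\label{R}
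R(a,b)\asymp|a|^{p-2}|b|^2+|b|^p,
\end{equation}
where $\asymp$ denotes two-sided bounds with constants depending only on $p$ and $N$. Adding $R(a,b-a)$ and $R(b,a-b)$ we recover the familiar estimate
\begin{equation}\label{mono}
|a-b|^p\le C\,(A(a)-A(b))\cdot(a-b).
\end{equation}
For $\eta\ge0$ and $w>0$, the product rule gives Picone's identity
\begin{equation}\label{Picone}
|\nabla(\eta w)|^p-A(\nabla w)\cdot\nabla(\eta^pw)=R(\eta\nabla w,w\nabla\eta)\ge0 .
\end{equation}
Finally, if $a_n\to a$ a.e. in $\Omega$ and $b_n\rightharpoonup b$ in $L^p(\Omega)$, then
\begin{equation}\label{lsc}
\int_\Omega R(a,b)\le\liminf_{n\to\infty}\int_\Omega R(a_n,b_n).
\end{equation}
Indeed, on a set where $a$ is bounded and $a_n\to a$ uniformly, this follows from the weak lower semicontinuity of the $L^p$-norm. Such sets exhaust $\Omega$ up to a null set by Egorov's theorem, and $R\ge0$.

\medskip\noindent The next alternative is standard. It contains the implication (ii) $\Rightarrow$ (iii).

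\begin{proposition}\label{cc}
Let $0\le\lambda<\lambda_1$ and suppose that $S_\lambda$ is not attained. Then $S_\lambda=S_0$, and every minimizing sequence with $\|u_n\|_{p^*}=1$ has a subsequence such that $|u_n|^{p^*}\rightharpoonup\delta_{x_0}$ for some $x_0\in\overline\Omega$.
\end{proposition}
\begin{proof}
The sequence is bounded in $W^{1,p}_0(\Omega)$, so we may assume that $u_n\to u$ weakly there and strongly in $L^p$. Apply (c) and put $\nu_0=\int|u|^{p^*}$. Then $\sum_{j\ge0}\nu_j=1$ and
$$S_\lambda\ge\|\nabla u\|_p^p-\lambda\|u\|_p^p+S_0\sum_{j\ge1}\nu_j^{p/p^*}\ge S_\lambda\sum_{j\ge0}\nu_j^{p/p^*}.$$
Since $p<p^*$, one of the $\nu_j$ equals $1$ and the others vanish. It is not $\nu_0$, for then $u$ would be a minimizer. Hence $u=0$, and the first inequality reads $S_\lambda\ge S_0$.
\end{proof}

For $0\le f\in L^\infty(\R^N)$ with compact support, we call \emph{potential of $f$} the solution $0\le w\in\mathcal D^{1,p}(\R^N)$ of $-\Delta_pw=f$, obtained by minimizing $\frac1p\|\nabla w\|_p^p-\int fw$. If $\|f\|_1\le1$, testing with $T_tw$ and applying the Sobolev inequality to $T_tw$ give
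\begin{equation}\label{weak}
\int|\nabla T_tw|^p\le t,\qquad |\{w>t\}|\le Ct^{-q}\qquad\text{for all }t>0 .
\end{equation}
We need to know that potentials of concentrating data approach the fundamental solution. This can be deduced from \cite{BBGGPV,BG,KV}. We include a proof, which combines the truncation method of \cite{BBGGPV,BG} with Alexandrov's reflection.

\begin{proposition}\label{pot}
Let $w_n$ be the potential of $f_n$. Assume that $1\ge\|f_n\|_1\to c^{p-1}$, $c\ge0$, and that $\int_{\R^N\setminus B_r(x_0)}f_n\to0$ for every $r>0$. Then, along a subsequence, $w_n\to c\Gamma_{x_0}$ in $L^p_{\rm loc}(\R^N)$ and a.e., and $\nabla w_n\to c\nabla\Gamma_{x_0}$ a.e.
\end{proposition}
\begin{proof}
By \eqref{weak} with $t=\tau^{p/(q+1)}$,
$$|\{|\nabla w_n|>\tau\}|\le Ct^{-q}+t\tau^{-p}\le C\tau^{-\bar q}.$$
Since $\bar q>p-1\ge1$ and $q>p$, the sequence is bounded in $W^{1,1}_{\rm loc}$, and a subsequence converges to some $w\ge0$ a.e. and in $L^p_{\rm loc}$. Test the difference of the equations for $w_n$ and $w_m$ with the truncation of $w_n-w_m$ at the levels $\pm\delta$. By \eqref{mono},
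$$\int_{\{|w_n-w_m|<\delta\}}|\nabla w_n-\nabla w_m|^p\le C\delta\qquad\text{for all }\delta>0,$$
so $\nabla w_n$ is locally Cauchy in measure. By Vitali's theorem $\nabla w_n\to\nabla w$ in $L^{p-1}_{\rm loc}$, and a.e. along a subsequence. Thus $-\Delta_pw=c^{p-1}\delta_{x_0}$ in the sense of distributions.

\medskip\noindent Let $\Pi$ be an open half-space with $x_0\notin\overline\Pi$, and let $\sigma$ be the reflection in $\partial\Pi$. The function $\psi_n$ equal to $T_1((w_n-w_n\circ\sigma)_+)$ in $\Pi$ and to $0$ elsewhere belongs to $\mathcal D^{1,p}(\R^N)$. Testing the equations of $w_n$ and $w_n\circ\sigma$ with it, we get
$$\int|\nabla\psi_n|^p\le C\int(f_n-f_n\circ\sigma)\psi_n\le C\int_\Pi f_n\to0 .$$
Hence $w\le w\circ\sigma$ a.e. in $\Pi$. Translations are continuous in $L^1_{\rm loc}$, so the same holds when $x_0\in\partial\Pi$, and then $w=w\circ\sigma$ by exchanging the two sides of $\partial\Pi$. Therefore $w$ is a function of $r=|x-x_0|$, and its equation becomes $N\omega_Nr^{N-1}|w'|^{p-2}w'=-c^{p-1}$. So $w-c\Gamma_{x_0}$ is constant. The constant is zero because $w\ge0$ and $|\{w>t\}|<\infty$ for all $t>0$.
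\end{proof}

\section{Weighted Poincar\'e inequalities and energy estimates}
Fix $0<\lambda<\lambda_1$. For $y\in\R^N$ and $0\le\eta\in W^{1,p}_0(\Omega)$ consider the inequality
\begin{equation}\label{P}
I_y(\eta):=\int R(\eta\nabla\Gamma_y,\Gamma_y\nabla\eta)\ \ge\ \lambda\int\eta^p\Gamma_y^p,
\end{equation}
whose two sides take values in $[0,+\infty]$. For $p=2$ one has $I_y(\eta)=\int\Gamma_y^2|\nabla\eta|^2$. In general, by \eqref{R},
\begin{equation}\label{weights}
R(\eta\nabla\Gamma_y,\Gamma_y\nabla\eta)\asymp\frac{\eta^{p-2}|\nabla\eta|^2}{|x-y|^\beta}+\frac{|\nabla\eta|^p}{|x-y|^{\gamma p}},
\end{equation}
and both weights are locally integrable by \eqref{exp}. If $\eta$ is constant on the ball $\{\Gamma_y\ge t\}$, then
\begin{equation}\label{trunc}
I_y(\eta)=\int|\nabla(\eta\,T_t\Gamma_y)|^p-t\,\eta(y)^p .
\end{equation}
This follows by integrating \eqref{Picone} with $w=T_t\Gamma_y$, since outside that ball the field $-A(\nabla\Gamma_y)$ is divergence free and has unit flux.

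\begin{proposition}\label{poinc}
Statement (i) holds if and only if \eqref{P} fails for some $y\in\R^N$ and some $0\le\eta\in W^{1,p}_0(\Omega)$.
\end{proposition}
\begin{proof}
When $y\in\Omega$ we write $G=G_\lambda(\cdot,y)$. Note that $G\in L^p(\Omega)$ by (a) and \eqref{exp}.

\medskip\noindent Suppose that $H_\lambda(y,y)>\delta>0$ and let $s=t+\delta$. For large $t$ the ball $\{\Gamma_y\ge t\}$ lies in $\Omega$ and $G\ge s$ on it. So $\eta=T_sG/T_t\Gamma_y\in W^{1,p}_0(\Omega)$ equals $s/t$ there. Using \eqref{trunc}, then \eqref{weakG} with $\varphi=T_sG$, and $s^pt^{1-p}\ge t+p\delta$, we find
$$I_y(\eta)=\lambda\int_\Omega G^{p-1}T_sG+s-s^pt^{1-p}\le\lambda\int_\Omega G^p-(p-1)\delta .$$
Since $\int\eta^p\Gamma_y^p\ge\int_\Omega(T_sG)^p\to\int_\Omega G^p$ as $t\to\infty$, inequality \eqref{P} fails for large $t$.

\medskip\noindent Conversely, suppose that $H_\lambda(y,y)\le0$ for all $y\in\Omega$. We first prove \eqref{P} for $0\le\eta\in C_0^\infty(\Omega)$. If $y\notin\Omega$, then \eqref{trunc} with large $t$ gives $I_y(\eta)=\int|\nabla(\eta\Gamma_y)|^p$, and \eqref{P} holds because $\lambda<\lambda_1$.

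Let $y\in\Omega$. We may assume that $\eta$ is constant near $y$. Indeed, if $0\le\chi\le1$ is a cut-off function equal to $1$ near $0$, the functions $\eta+\chi(k(\cdot-y))(\eta(y)-\eta)$ are bounded in $C^1$, so by \eqref{weights} both sides of \eqref{P} pass to the limit as $k\to\infty$. Fix $\delta>0$ and let again $s=t+\delta$. For large $t$, the function $\eta$ is constant on $\{\Gamma_y\ge t\}$, and this ball contains $\{G\ge s\}$ by (a). Hence $u=\eta\,T_t\Gamma_y$ and $\varphi=u^p(T_sG)^{1-p}$ are constant on $\{G\ge s\}$. By \eqref{Picone} with $w=T_sG$ and by \eqref{weakG},
$$\int|\nabla u|^p\ge\int_\Omega A(\nabla G)\cdot\nabla\varphi\ge\lambda\int u^p+t^ps^{1-p}\eta(y)^p .$$
As $t^ps^{1-p}\ge t-(p-1)\delta$, identity \eqref{trunc} gives
$$I_y(\eta)\ge\lambda\int\eta^p(T_t\Gamma_y)^p-(p-1)\delta\,\eta(y)^p .$$
Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{P}.

\medskip\noindent To reach a general $0\le\eta\in W^{1,p}_0(\Omega)$ and a given pole $x_0\in\R^N$, we average over nearby poles. Choose $0\le\eta_k\in C_0^\infty(\Omega)$ with $\eta_k\to\eta$ and $\nabla\eta_k\to\nabla\eta$ a.e., and $\eta_k+|\nabla\eta_k|\le g\in L^p(\Omega)$. On $\Omega\times B_r(x_0)$ both integrands in \eqref{P} for $\eta_k$ are bounded by the integrable function $Cg(x)^p|x-y|^{-\beta}$. Therefore
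\begin{equation}\label{aver}
\int_\Omega\fint_{B_r(x_0)}R(\eta\nabla\Gamma_y,\Gamma_y\nabla\eta)\,dy\,dx\ge\lambda\int_\Omega\fint_{B_r(x_0)}\eta^p\Gamma_y^p\,dy\,dx .
\end{equation}
For $0<\alpha<N$ one has $\fint_{B_r(x_0)}|x-y|^{-\alpha}dy\le C|x-x_0|^{-\alpha}$ with $C$ independent of $r$: this is clear if $|x-x_0|\ge2r$, and otherwise follows from $B_r(x_0)\subset B_{3r}(x)$. By \eqref{weights}, the average on the left of \eqref{aver} is thus at most $CR(\eta\nabla\Gamma_{x_0},\Gamma_{x_0}\nabla\eta)$. We may assume $I_{x_0}(\eta)<\infty$. Letting $r\to0$, with dominated convergence on the left and Fatou's lemma on the right, we obtain \eqref{P} at $y=x_0$.
\end{proof}

We can now prove (i) $\Rightarrow$ (ii). Take $y$ and $\eta$ for which \eqref{P} fails, so that in particular $I_y(\eta)<\infty$. Let $u_\epsilon=\eta U_\epsilon\in W^{1,p}_0(\Omega)$, with $U_\epsilon$ as in (b). The equation of $U_\epsilon$ and H\"older's inequality give
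$$\int A(\nabla U_\epsilon)\cdot\nabla(\eta^pU_\epsilon)=S_0\|U_\epsilon\|_{p^*}^{p-p^*}\int U_\epsilon^{p^*-p}u_\epsilon^p\le S_0\|u_\epsilon\|_{p^*}^p .$$
Hence, by \eqref{Picone},
$$\|\nabla u_\epsilon\|_p^p-\lambda\|u_\epsilon\|_p^p-S_0\|u_\epsilon\|_{p^*}^p\le\int R(\eta\nabla U_\epsilon,U_\epsilon\nabla\eta)-\lambda\int\eta^pU_\epsilon^p .$$
As $\epsilon\downarrow0$ we have $U_\epsilon\uparrow\Gamma_y$ and $\nabla U_\epsilon\to\nabla\Gamma_y$ away from $y$, with $|\nabla U_\epsilon|\le|\nabla\Gamma_y|$. By \eqref{R}, dominated and monotone convergence, the right-hand side tends to $I_y(\eta)-\lambda\int\eta^p\Gamma_y^p<0$. So $Q_\lambda(u_\epsilon)<S_0$ for small $\epsilon$.

\section{The duality approach}
The remaining assertions rest on the following form of the Sobolev inequality with a remainder.

\begin{proposition}\label{dual}
Let $0\le u\in C_0^\infty(\Omega)$ with $\|u\|_{p^*}=1$, let $w$ be the potential of $f=S_0u^{p^*-1}$, and let $\eta=u/w$. Then $\eta\in W^{1,p}_0(\Omega)$ and
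\begin{equation}\label{key}
\int R(\eta\nabla w,w\nabla\eta)\le\int R(\nabla w,\nabla u-\nabla w)\le\|\nabla u\|_p^p-S_0 .
\end{equation}
\end{proposition}
\begin{proof}
By (d), $w$ is bounded away from zero in $B$, so $\eta$ and $\eta^pw=u^pw^{1-p}$ belong to $W^{1,p}_0(\Omega)$. Using \eqref{Picone}, the equation of $w$ and $\eta^p\ge p\eta-(p-1)$, we get
\begin{align*}
\int R(\eta\nabla w,w\nabla\eta)&=\|\nabla u\|_p^p-\int f\eta^pw\\
&\le\|\nabla u\|_p^p-p\int fu+(p-1)\int fw=\int R(\nabla w,\nabla u-\nabla w).
\end{align*}
Now $\int fu=S_0$, while the H\"older and Sobolev inequalities give
$$\|\nabla w\|_p^p=\int fw\le S_0\|w\|_{p^*}\le S_0^{\frac{p-1}p}\|\nabla w\|_p .$$
Thus $\int fw\le S_0$, which proves the second inequality in \eqref{key}.
\end{proof}

\begin{corollary}
The threshold $\lambda_*$ is positive.
\end{corollary}
\begin{proof}
If $S_\lambda<S_0$, choose $u$ as in Proposition \ref{dual} with $Q_\lambda(u)<S_0$. The Sobolev inequality, \eqref{R} and \eqref{key} give $\|u-w\|_{L^p(B)}^p\le C\lambda\|u\|_p^p$. On the other hand $u=0$ in $B\setminus\Omega$, so (d) yields
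$$\|w\|_{L^p(B)}\le C\|w\|_{L^p(B\setminus\Omega)}\le C\|u-w\|_{L^p(B)} .$$
By the triangle inequality $\|u\|_p^p\le C\lambda\|u\|_p^p$, where $C$ depends only on $p$, $\Omega$ and $B$. Hence $\lambda\ge1/C$.
\end{proof}

It remains to prove (iii) $\Rightarrow$ (i) under assumption \eqref{NA}. Let $S_\lambda$ be attained by $u$. Then $\lambda>\lambda_*$, since otherwise $S_{\lambda_*}\le Q_{\lambda_*}(u)\le Q_\lambda(u)=S_0=S_{\lambda_*}$, against \eqref{NA}.

\medskip\noindent Choose $\mu_n\in(\lambda_*,\lambda)$ with $\mu_n\to\lambda_*$, and $0\le u_n\in C_0^\infty(\Omega)$ with $\|u_n\|_{p^*}=1$ and $Q_{\mu_n}(u_n)<S_0$. As $\|u_n\|_p$ is bounded, this is a minimizing sequence for $S_{\lambda_*}=S_0$. We pass to subsequences freely. By \eqref{NA} and Proposition \ref{cc},
\begin{equation}\label{conc}
u_n^{p^*}\rightharpoonup\delta_{x_0}\quad\text{for some }x_0\in\overline\Omega .
\end{equation}
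Let $w_n$ and $\eta_n=u_n/w_n$ be given by Proposition \ref{dual}. Put $\epsilon_n=\|u_n\|_p+(S_0\int u_n^{p^*-1})^{\frac1{p-1}}$ and
$$v_n=\frac{u_n}{\epsilon_n},\qquad z_n=\frac{w_n}{\epsilon_n},\qquad h_n=v_n-z_n,\qquad f_n=S_0\epsilon_n^{1-p}u_n^{p^*-1}.$$
Then $z_n$ is the potential of $f_n$, and
\begin{equation}\label{norm}
\|v_n\|_p+\|f_n\|_1^{\frac1{p-1}}=1 .
\end{equation}
Dividing \eqref{key} by $\epsilon_n^p$ and using $Q_{\mu_n}(u_n)<S_0$, we obtain
\begin{equation}\label{keyn}
\int R(\eta_n\nabla z_n,z_n\nabla\eta_n)\le\int R(\nabla z_n,\nabla h_n)\le\mu_n\int v_n^p\le\lambda .
\end{equation}
By \eqref{R}, $h_n$ is bounded in $\mathcal D^{1,p}(\R^N)$. So we may assume that $h_n\to h$ weakly in $\mathcal D^{1,p}(\R^N)$, in $L^p_{\rm loc}$ and a.e., and that $\|f_n\|_1\to c^{p-1}$ with $c\ge0$. We pass to the limit in \eqref{keyn} in three steps.

\medskip\noindent\emph{Step 1.} We have $z_n\to c\Gamma_{x_0}$ in $L^p_{\rm loc}$ and a.e., and $\nabla z_n\to c\nabla\Gamma_{x_0}$ a.e.

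\medskip\noindent The function $v_n=z_n+h_n$ vanishes outside $\Omega$, $z_n$ satisfies \eqref{weak}, and $h_n$ is bounded in $L^q(\Omega)$ because $q<p^*$. Hence $|\{v_n>t\}|\le Ct^{-q}$, that is, $|\{u_n>t\}|\le C\epsilon_n^qt^{-q}$ for all $t>0$. Fix $\theta>0$ and let $t_n=\theta\epsilon_n^{1-p}$. Then
$$\int_{\{u_n\le t_n\}}f_n\le C\epsilon_n^{1-p+q}\int_0^{t_n}t^{p^*-2-q}\,dt\le C\epsilon_n^{\frac{p(p-1)}{N-p}}t_n^{\frac p{N-p}}=C\theta^{\frac p{N-p}} .$$
On $\{u_n>t_n\}$ we have $f_n\le S_0\theta^{-1}u_n^{p^*}$. By \eqref{conc}, for every $r>0$,
$$\limsup_{n\to\infty}\int_{\R^N\setminus B_r(x_0)}f_n\le C\theta^{\frac p{N-p}} .$$
Since $\theta$ is arbitrary, Proposition \ref{pot} applies.

\medskip\noindent\emph{Step 2.} The function $v=c\Gamma_{x_0}+h$ is not zero, and $c>0$.

\medskip\noindent By Step 1, $v_n\to v$ in $L^p(\R^N)$ and a.e., so \eqref{norm} gives $\|v\|_p+c=1$. If $v=0$, then $c=1$ and $\Gamma_{x_0}=-h\in L^{p^*}(\R^N)$, which is false.

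Suppose that $c=0$. Then $h=v\ge0$ and $\|v\|_p=1$. Since $0\le(h_n)_+\le v_n$, the functions $(h_n)_+$ form a bounded sequence in $W^{1,p}_0(\Omega)$, so their limit $v$ belongs to $W^{1,p}_0(\Omega)$. Applying \eqref{lsc} to the second integral in \eqref{keyn}, we reach the contradiction
$$\lambda_1\le\int_\Omega|\nabla v|^p=\int_\Omega R(0,\nabla h)\le\lambda_* .$$

\medskip\noindent\emph{Step 3.} Inequality \eqref{P} fails for $y=x_0$ and $\eta=v/(c\Gamma_{x_0})$.

\medskip\noindent Since $c>0$, Step 1 and (d) give $z_n\ge1/C$ in $\Omega$. By \eqref{R} and \eqref{keyn}, $z_n\nabla\eta_n$ is bounded in $L^p(\Omega)$. Hence $\eta_n=v_n/z_n$ is bounded in $W^{1,p}_0(\Omega)$. It converges a.e. to $\eta$, and therefore weakly in $W^{1,p}_0(\Omega)$. As $z_n\to c\Gamma_{x_0}$ in $L^p(\Omega)\subset L^{\frac p{p-1}}(\Omega)$, it follows that
$$z_n\nabla\eta_n\rightharpoonup c\Gamma_{x_0}\nabla\eta\ \text{ in }L^p(\Omega),\qquad \eta_n\nabla z_n\to c\eta\nabla\Gamma_{x_0}\ \text{ a.e. in }\Omega .$$
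We apply \eqref{lsc} to the first integral in \eqref{keyn}. Since $0<\int v^p<\infty$, we get
$$c^pI_{x_0}(\eta)\le\lambda_*\int v^p<\lambda\int v^p=c^p\lambda\int\eta^p\Gamma_{x_0}^p .$$
Proposition \ref{poinc} now gives (i), and Theorem \ref{main} is proved. \qed

\end{document}
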